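\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\End}{\mathrm{End}}
\newcommand{\re}{\mathrm{Re}\,}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\Large\bf Conserved Edge Projections for the Spin-$s$ XXX Chain with Impurities of Arbitrary Spin}\\[5mm]
{\bf Abstract} {\sl By fusing the impurity with auxiliary spins, we construct a Fibonacci number of conserved, exponentially localized projections for the open spin-$s$ XXX chain with boundary impurities of spin $S$. We prove that they give the exact long-time average of the impurity bond at infinite temperature.}\\[5mm]
{\bf Pacs numbers:} 75.10.Pq, 75.20.Hr, 02.30.Ik\\
{\bf Key words:} Impurity, Spin-$s$ XXX Heisenberg chain, Edge mode, Boundary Drude weight
\end{flushleft}

\section{Introduction}

A spin chain with a magnetic impurity is one of the few Kondo-type systems that can be solved on a lattice. Andrei and Johannesson \cite{AJ} placed an integrable impurity in the Heisenberg ring. Sklyanin's formalism \cite{Sk} later made it possible to attach impurities to open ends with an adjustable coupling, both for spin $1/2$ \cite{W,FZ} and for higher spins \cite{DWE}. Hou, Shi, Yue and Zhao \cite{HSYZ} constructed the spin-1 chain with two spin-1 impurities and gave its transfer matrix eigenvalues and Bethe equations.

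More recently it was found that such equations hide a splitting of the Hilbert space. For a spin-$1/2$ impurity, the analysis of boundary strings leads to one, two or three towers of states, depending on the coupling \cite{K,ZKA,ZKGA}. For the spin-$1/2$ chain whose first bond is $J$ times the others, Prosen \cite{P} constructed a conserved quasi-local edge operator for $J>4/3$. It gives a Mazur lower bound on the boundary Drude weight, and he conjectured that the operator is unique and the bound saturated. Zhakenov, Kattel, Tang and Andrei \cite{ZKTA} then obtained the projector on one tower from two nested transfer matrices, for an antiferromagnetic spin-$1/2$ impurity in the XXZ chain. They computed its localization length and Mazur bounds, and supported the projector property by a Bethe ansatz argument and by numerics. For boundary fields they also found charges with higher auxiliary spins.

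In this paper we treat every bulk spin $s$, every impurity spin $S$ and both signs of the coupling, apart from a discrete set of coupling values. We prove two results, neither of which uses the string hypothesis.

First, there are $\mathrm{Fib}_{r+2}$ mutually orthogonal conserved projections localized at the impurity, with explicit rational traces. Here $\mathrm{Fib}_1=\mathrm{Fib}_2=1$, and $r\le 4S$ is an explicit function of the coupling. For the model of \cite{HSYZ} this gives 1, 2, 5 or 8 sectors at each end.

Second, we find the exact long-time average of the derivative of the Hamiltonian with respect to the impurity parameter. If $s$ or $S$ equals $1/2$, this operator is the exchange bond up to normalization and a constant. For $s=S=1/2$ it follows that one projection saturates the Mazur bound for the bond when $J>4/3$, that the Drude weight vanishes for $0<J<4/3$, and that there are two independent edge modes for $J<0$.

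Several ingredients come from earlier work. The strip of quasi-locality goes back to \cite{IMP}, and an auxiliary spin that degenerates with the impurity is used in \cite{ZKTA}. Fusion rules were read as cluster relations in \cite{HL}, and our expansion (\ref{exp}) is a case of the perfect matching formula of \cite{MS}. Our use of derivatives of the monodromy matrix is close to the construction of currents in \cite{Po}.

Section 2 introduces the model and the fusion rules. Section 3 constructs the projections, and Section 4 computes the long-time average. The last section contains examples and open questions.

\section{The Spin-$s$ XXX Heisenberg Chain with Impurities}

Let $V_n$ be the spin-$n/2$ representation of $su(2)$, and put $m=2s$, $k=2S$. With $P_J$ the projector on total spin $J$ in $V_n\otimes V_m$, the fused R-matrix \cite{KRS} and its logarithmic derivative are
\begin{equation}\label{R}
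R^{n,m}(u)=\sum_J P_J\prod_{j=J+1}^{(n+m)/2}\frac{u-j}{u+j},\qquad
\ell^{n,m}(u)=\sum_J P_J\sum_{j=J+1}^{(n+m)/2}\frac{2j}{u^2-j^2}.
\end{equation}
We have $R(u)R(-u)=1$. The matrix $R(u)$ is unitary for imaginary $u$, and it is finite and invertible if $|\re u|<1$ or $2u\notin\mathbb Z$.

Sites $1,\dots,N$ carry $V_m$, and the impurities $0$ and $b$ carry $V_k$ and $V_{k_b}$. The Hamiltonian is
\begin{equation}\label{HN}
H_N=\ell^{k,m}_{01}(c)+H^0+\ell^{k_b,m}_{bN}(c_b),\qquad
H^0=\sum_{x=1}^{N-1}h_{x,x+1},\qquad h=\ell^{m,m}(0).
\end{equation}
For $k=k_b=m=2$ and $c=c_a$, the operator $2H_N$ is the Hamiltonian of \cite{HSYZ} up to a constant. For $k=m=1$ the first bond has relative strength $J=1/(1-c^2)$.

Throughout we assume that
\begin{equation}\label{ass}
c^2\in\mathbb R,\qquad 2c\notin\mathbb Z .
\end{equation}
Since $\ell$ is even, we may take $c$ positive or imaginary.

Let $\tau$ be the normalized trace and $\|A\|_2^2=\tau(A^\dagger A)$. By the Lieb--Robinson bound, the evolution of an operator near the left end converges as $N\to\infty$, and the limit does not depend on the right impurity. It is the evolution $\alpha_t$ generated by
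$$H=\ell^{k,m}_{01}(c)+\sum_{x\ge1}h_{x,x+1}.$$
Let $\mathcal M$ be the von Neumann algebra of the sites $0,1,2,\dots$ in the state $\tau$, and let $\mathcal N$ be the subalgebra fixed by all $\alpha_t$. By the mean ergodic theorem, the time average of $A\in\mathcal M$ converges in $\|\cdot\|_2$ to an element $\mathbb E(A)\in\mathcal N$. It is determined by $\tau(X\mathbb E(A))=\tau(XA)$ for all $X\in\mathcal N$. For local $A$,
\begin{equation}\label{vir}
\tau(X[H,A])=0\qquad(X\in\mathcal N).
\end{equation}

\paragraph{Auxiliary spaces.}
By a \emph{module} we mean a finite-dimensional module $U$ of the Yangian $Y(gl_2)$, given by a rational Lax operator $\mathcal L_U(\delta)\in\End(U\otimes V_1)$ with $\mathcal L_U(\infty)=1$. The evaluation module $V_n(u)$ has $\mathcal L=R^{n,1}(u+\delta)$. Tensor products and duals are given by $\mathcal L_{U\otimes U'}=\mathcal L_U\mathcal L_{U'}$ and $\mathcal L_{U^*}=(\mathcal L_U^{-1})^{t_U}$.

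Fusion \cite{KRS} defines
$$R_U(\delta)=\mathcal L_{U,1}\big(\delta-\tfrac{m-1}2\big)\cdots\mathcal L_{U,m}\big(\delta+\tfrac{m-1}2\big)\Big|_{U\otimes V_m}.$$
This operator preserves submodules and obeys the same rules for products and duals. It equals $R^{n,m}(u+\delta)$ for $U=V_n(u)$, and it satisfies
$$R_{U,1}(\delta)R_{U,2}(\delta+v)R^{m,m}_{12}(v)=R^{m,m}_{12}(v)R_{U,2}(\delta+v)R_{U,1}(\delta).$$

A dot will denote $\partial_\delta$, and $\delta$ is set to zero after differentiating. Since $R^{m,m}(0)$ is the permutation, the term of first order in $v$ is Sutherland's relation
$$[h_{12},R_{U,1}R_{U,2}]=R_{U,1}\dot R_{U,2}-\dot R_{U,1}R_{U,2}.$$
Put $T_U^{[x,y]}=R_{U,x}\cdots R_{U,y}$ and $T_U=T_U^{[1,N]}$. Summing over the bonds gives, for all $\delta$,
\begin{equation}\label{move}
(H^0+\lambda_U)T_U=T_U(H^0+\rho_U),\qquad
\lambda_U=\dot R_{U,1}R_{U,1}^{-1},\qquad \rho_U=R_{U,N}^{-1}\dot R_{U,N}.
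\end{equation}
Thus $T_U$ carries an impurity $U$ from one end of the chain to the other.

\paragraph{Fusion rules.}
Attach to $V_n(u)$ the interval $(y,z)=(u-\frac{n+1}2,\,u+\frac{n+1}2)$. We write $(y,z)$ also for its class in the Grothendieck ring of $Y(sl_2)$, which is commutative. In particular $(y,y+1)=1$. Two intervals with integer differences of endpoints \emph{cross} if $y<y'<z<z'$. We use the following known facts \cite{CP,Mo}.
\begin{itemize}
\item[(a)] A tensor product of evaluation modules is simple if no two of the intervals cross.
\item[(b)] Crossing intervals satisfy the Ptolemy relation
$$(y,z)(y',z')=(y,z')(y',z)+(y,y')(z,z').$$
\item[(c)] The quantum determinant is central and is multiplicative under tensor products. Two simple modules of the same $Y(sl_2)$ class differ by a scalar factor in $\mathcal L$, and they are isomorphic if their quantum determinants agree.
\end{itemize}
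In particular, the composition factors of a tensor product do not depend on the order of its factors.

Let $n\ge1$ and $w=u-\frac12$. Direct inversion shows that $V_n(u)^*$ is $V_n(u-1)$ with $\mathcal L$ multiplied by $(w+\delta+\frac n2)/(w+\delta-\frac n2)$. By (b), $V_n(u)^*\otimes V_n(u)$ has two composition factors. One is the trivial module $\mathcal L=1$. The other contains the product of the highest vectors, so it is $V_{n-1}(w)\otimes V_{n+1}(w)$ with the scalar factor above. We call it $W_n(w)$.

The module $W_n(w)$ has dimension $n(n+2)$ and quantum determinant 1. At $\delta=0$,
\begin{equation}\label{RW}
R_{W_n(w)}=\frac{R^{n-1,m}(w)R^{n+1,m}(w)}{\phi_n(w)},\qquad
\phi_n(w)=\prod_{a=(|n-m|+1)/2}^{(n+m-1)/2}\frac{w-a}{w+a}.
\end{equation}

\section{Conserved Projections for the Impurity Model}

We call $U$ a \emph{strip module} if $R_U(0)$ is finite and invertible and, up to a scalar factor in $\mathcal L$, $U$ is a tensor product of modules $V_n(u)$ with $|\re u|<\frac12$. We shall find a strip module $Z$ such that all composition factors of
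$$B=Z\otimes V_k(c)$$
are strip modules. If $c$ is imaginary or $0<c<\frac12$, we take $Z$ trivial.

\paragraph{Decomposition of the impurity.}
Let $c>\frac12$ and $q=\lfloor 2c\rfloor$. For $n\ge0$ put
\begin{equation}
u_n=\begin{cases}c-q/2,& n+k+q\ \text{even},\\ c-(q+1)/2,& n+k+q\ \text{odd},\end{cases}
\qquad C_n=V_n(u_n),\qquad w_n=u_{n+1}.
\end{equation}
Then $0<|u_n|<\frac12$ and $u_{n-1}=u_{n+1}$. The interval of $C_{n+1}$ is that of $C_n$ extended by one unit, alternately to the left and to the right. So no two of these intervals cross.

The interval of $V_k(c)$ crosses that of $C_n$ exactly when $|n-k|/2<c-u_n\le(n+k)/2$. This says that $n$ belongs to
\begin{equation}\label{J}
\mathcal J=\{n:\ |n-k|<q\le n+k\}.
\end{equation}
The set $\mathcal J$ consists of $r=\min(2q-1,2k)$ consecutive positive integers. We take $Z=\bigotimes_{n\in\mathcal J}C_n$. A subset $I\subset\mathcal J$ is called \emph{admissible} if it contains no two consecutive integers. There are $\mathrm{Fib}_{r+2}$ admissible subsets, including the empty one.

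Name the endpoints $v_{-1},v_0,v_1,\dots$ so that $C_n$ has endpoints $v_{n-1}$ and $v_n$. Let $\langle i,j\rangle$ be the class of the interval with endpoints $v_i,v_j$, where $i<j$. Then $\langle n-1,n\rangle=C_n$ and $\langle n-1,n+1\rangle=1$. Moreover $\langle i,j\rangle$ crosses $C_n$ exactly when $i+2\le n\le j-1$. Hence, if $\mathcal J=\{a,\dots,a+r-1\}$, the impurity has the class $\langle a-2,a+r\rangle$.

For $n\ge a$, rule (b) gives
$$\langle a-2,n+1\rangle\,C_n=\langle a-2,n\rangle+\langle a-2,n-1\rangle\,C_{n+1}.$$
Therefore $\Pi_n=\langle a-2,n+1\rangle C_a\cdots C_n$ satisfies
$$\Pi_{a-1}=1,\qquad \Pi_a=1+C_{a-1}C_{a+1},\qquad \Pi_n=\Pi_{n-1}+C_{n-1}C_{n+1}\Pi_{n-2}.$$
Solving this recursion, we obtain the class of $B$:
\begin{equation}\label{exp}
[B]=\sum_{I\ \mathrm{admissible}}\ \prod_{n\in I}C_{n-1}C_{n+1}.
\end{equation}

Each term is simple by (a), and all composition factors have the same quantum determinant. By (c) they are
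\begin{equation}\label{BI}
B_I=f\otimes\bigotimes_{n\in I}W_n(w_n),
\end{equation}
where the one-dimensional module $f$ does not depend on $I$. Since $R_B(0)$ is finite and invertible, each $B_I$ is a strip module.

\paragraph{Decay along the chain.}
Below, $C$ and $\kappa$ denote positive constants that may depend on the parameters and the modules, but not on any length. Let $t$ be a matrix entry, in the auxiliary space, of $T_U^{[x,y]}$, and let $L=y-x+1$. We call $U$ \emph{tame} if always $\|t\|\le CL^C$, and \emph{damped} if in addition $\|t\|_2\le Ce^{-\kappa L}$.

A module has either property if and only if all its composition factors have it. Indeed, in a block triangular basis $t$ is a sum of polynomially many terms. Each term is a tensor product of boundedly many one-site operators and monodromy entries of the factors. Also, the tensor product of a damped module and a tame module is damped, because $\|tt'\|_2\le\|t\|_2\|t'\|$.

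\begin{lemma}
If $|\re u|<\frac12$, then $W=W_n(u-\frac12)$ is damped.
\end{lemma}

\noindent{\it Proof.} (i) The entries of $T_W^{[1,L]}$ are rational in $u$ and finite at infinity. They have no poles for $|\re u|\le\frac12$, since $W$ is a subquotient of $V_n(u)^*\otimes V_n(u)$.

On the line $\re u=\frac12$ the matrix (\ref{RW}) is unitary. On the line $\re u=-\frac12$ we use $W_n(w)\cong W_n(w+1)^*$, which follows from (c). There the entries are those of the inverse of a unitary matrix. The maximum principle now gives $\|T_W^{[1,L]}\|\le C_0$ in the whole strip, uniformly in $L$.

(ii) Let $|j\rangle$, $0\le j\le m$, be the weight basis of $V_m$, with $|0\rangle$ the highest vector. Put $K_j=\langle j|R_W|0\rangle\in\End W$. This operator raises the weight by $j$.

On $V_n$ the matrix $\langle0|R^{n,m}(u)|0\rangle$ is diagonal, with entries $a_0=1,a_1(u),\dots,a_n(u)$. For large imaginary $u$ we have $|a_i(u)|<1$ when $i\ge1$. The reason is that $R^{n,m}(u)=1+\frac2u(\vec S\cdot\vec s-\frac{nm}4)+O(u^{-2})$ is unitary and has a nonzero spin-flip element in the corresponding column.

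On $V_n(u)^*\otimes V_n(u)$ the matrix $\langle0|R|0\rangle$ is triangular, with diagonal entries $a_i(-u)a_{i'}(u)$. The entry $i=i'=0$ accounts for the trivial factor, and the others are the eigenvalues of $K_0$. By (i) they have modulus at most 1 in the strip. Their modulus is less than 1 at some interior point, hence in the whole open strip.

Only terms with $\sum j_x\le2n$ survive in
$$T_W^{[1,L]}|0\cdots0\rangle=\sum K_{j_1}\cdots K_{j_L}\otimes|j_1\cdots j_L\rangle .$$
So the norm of this map tends to zero as $L\to\infty$.

(iii) Choose a length $l$ for which this norm is at most $1/(2C_0)$, and put $\pi=(m+1)^{-l}$. On a block of $l$ sites, $\tau$ is a mixture of the state $|0\cdots0\rangle$, with weight $\pi$, and of some other state. Expand $\tau$ in this way on $M=\lfloor L/l\rfloor$ disjoint blocks.

In a term with $j$ polarized blocks, the monodromy acts with norm at most $C_0^{j+1}(2C_0)^{-j}$. Hence $\|t\|_2^2\le C_0^2(1-\frac34\pi)^M$. \hfill$\Box$

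\medskip
Let $U$ be a strip module. The composition factors of $U^*\otimes U$ are one trivial module and the factors of nonempty tensor products of the modules in Lemma 1. All but the first are damped, and $U^*\otimes U$ is tame.

A \emph{word} on $[x,y]$ will mean a bounded linear combination of operators $g_x\,t\,g'_y$. Here $g,g'$ act on single sites, and $t$ is a monodromy entry on $[x+1,y-1]$ of a damped module from a fixed finite list. Words are denoted by $\omega_{[x,y]}$.

In components, the map $Y\mapsto R_U^{-1}YR_U$ multiplies the row vector $Y\in\End U$ by $R_{U^*\otimes U}$. The vector $Y=1$ is fixed. Modulo this vector, the map is the R-matrix of a damped module. Collecting at each site the multiple of $1$ that is produced there, we get
\begin{equation}\label{conj}
(T_U^{[x,y]})^{-1}\,Y\,T_U^{[x,y]}=\tau(Y)+\sum_{z=x}^{y}1_U\otimes\omega_{[x,z]}+\sum_\beta Y_\beta\otimes\omega^\beta_{[x,y]}.
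\end{equation}
The $Y_\beta$ form a basis of the traceless matrices, and $\omega_{[x,z]}$ does not depend on $y$. The same argument with $U\otimes U^*$ gives the mirror formula for $T_U^{[x,y]}Y(T_U^{[x,y]})^{-1}$, with words on $[z,y]$.

We write $O_{[x,y]}$ for any operator on $[x,y]$ with
$$\|O_{[x,y]}\|\le CL^C,\qquad \|O_{[x,y]}\|_2\le Ce^{-\kappa L}.$$
It may also act on the impurity if $x=1$, and on $Z$ if $y\ge N$. Suppose that $Y=1$, or that $x=1$ and $Y\in\End B$. Then
\begin{equation}\label{conj2}
T_Z^{-1}\,(Y\otimes\omega_{[x,y]})\,T_Z=\sum_{z=y}^N O_{[x,z]} .
\end{equation}
To see this, note that the factors of $T_Z$ to the left of $x$ cancel. Those on $[x,y]$ replace a damped module $U'$ in the word by $Z^*\otimes U'\otimes Z$. This module is damped, since it has the same composition factors as $(Z^*\otimes Z)\otimes U'$. The factors to the right of $y$ are expanded by (\ref{conj}).

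\paragraph{Construction of the projections.}
We have $\lambda_B=\lambda_Z+R_{Z,1}\,\ell^{k,m}_{01}(c+\delta)\,R_{Z,1}^{-1}$. So (\ref{move}) gives
\begin{equation}\label{Ht}
\tilde H:=\ell^{k,m}_{01}(c+\delta)+H^0+\rho_Z=T_Z^{-1}(H^0+\lambda_B)T_Z .
\end{equation}
This is a chain with our impurity at the left end and $Z$ at the right end.

Choose a composition series $0=F_0\subset F_1\subset\dots\subset B$, with $F_i/F_{i-1}=B_{I_i}$. Choose also idempotents $e_i\in\End B$ with range $F_i$. The operator $\lambda_B$ preserves $F_i\otimes V_m^{\otimes N}$, so $\tilde H$ preserves the range of the idempotent
$$e_i^N=T_Z^{-1}e_iT_Z .$$
Let $Q_i^N$ be the orthogonal projection on this range. Its trace is $\tau(Q_i^N)=\dim F_i/\dim B$.

If $e,e'$ are idempotents with range projections $Q,Q'$, then $(1-Q')Q=(1-Q')(e-e')Q$. Using also the identity with $e$ and $e'$ exchanged, we find
\begin{equation}\label{lip}
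\|Q-Q'\|_2^2=\|(1-Q')Q\|_2^2+\|(1-Q)Q'\|_2^2\le2\|e-e'\|_2^2 .
\end{equation}
By (\ref{conj}), $e_i^N$ converges exponentially fast in $\|\cdot\|_2$ to an operator acting trivially on $Z$. By (\ref{lip}), $Q_i^N$ converges to a projection $Q_i$, and
\begin{equation}\label{rate}
\|Q_i^N-Q_i\|_2\le Ce^{-\kappa N}.
\end{equation}
Apply (\ref{lip}) to $e_i^N$ and its conjugates by unitaries of $Z$. This shows that $Q_i$ acts trivially on $Z$, so $Q_i\in\mathcal M$.

Now (\ref{rate}), used at $N$ and $N-1$, shows that $Q_i^N$ is exponentially close to an operator on the sites $0,\dots,N-1$. Its commutators with $\rho_Z$ and $h_{N,N+1}$ therefore tend to zero in $\|\cdot\|_2$. From $(1-Q_i^N)\tilde HQ_i^N=0$ we get
$$(1-Q_i^N)(\tilde H-\rho_Z)Q_i^N=-(1-Q_i^N)[\rho_Z,Q_i^N]\longrightarrow0 .$$
The operator $\tilde H-\rho_Z$ is Hermitian. Taking the adjoint, we conclude that $\|[H,Q_i^N]\|_2\to0$.

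Since $\|\alpha_t(Q_i^N)-Q_i^N\|_2\le|t|\,\|[H,Q_i^N]\|_2$, it follows that $Q_i\in\mathcal N$. Putting $p_{I_i}=Q_i-Q_{i-1}$, we arrive at the first result.

\begin{theorem}
Let $c>\frac12$ and $2c\notin\mathbb Z$. There are mutually orthogonal conserved projections $p_I\in\mathcal N$, one for each of the $\mathrm{Fib}_{r+2}$ admissible subsets $I\subset\mathcal J$. They sum to $1$, and
\begin{equation}\label{wt}
\tau(p_I)=\frac{\prod_{n\in I}n(n+2)}{(k+1)\prod_{n\in\mathcal J}(n+1)} .
\end{equation}
Each $p_I$ lies within $Ce^{-\kappa L}$, in the norm $\|\cdot\|_2$, of an operator on the sites $0,\dots,L$.
\end{theorem}

The weights (\ref{wt}) are those of a hard-core lattice gas on $\mathcal J$ with fugacities $n(n+2)$.

There is also an exact statement at finite $N$. For $Z=V_{k_b}(c_b)$, the operator (\ref{Ht}) is the two-impurity Hamiltonian (\ref{HN}). If the intervals of the two impurities cross, $B$ has a proper submodule by (b). The corresponding projection $Q^N$ then commutes with $H_N$ for every $N$.

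\section{Long-Time Average of the Impurity Bond}

We now consider the two-site operator and its Drude weight,
\begin{equation}
G=\partial_c\,\ell^{k,m}_{01}(c),\qquad
D=\lim_{T\to\infty}\frac1T\int_0^T\tau\big(\alpha_t(G)^\dagger G\big)\,dt-|\tau(G)|^2 .
\end{equation}
Equivalently, $D=\|\mathbb E(G)-\tau(G)\|_2^2$. If $k=1$ or $m=1$, then $G-\tau(G)$ is a nonzero multiple of $\vec S_0\cdot\vec s_1$.

The argument below covers all $c$ in (\ref{ass}). When $Z$ is trivial, the composition series has a single step, with $Q_0=0$ and $Q_1=1$.

Differentiating (\ref{Ht}) in $\delta$ gives
\begin{equation}\label{d1}
G+\dot\rho_Z=T_Z^{-1}\dot\lambda_BT_Z+[\tilde H,\,T_Z^{-1}\dot T_Z].
\end{equation}
Fix $i$ and put $U=F_i/F_{i-1}$. Differentiating (\ref{move}) for this module gives
\begin{equation}\label{d2}
\dot\lambda_U=T_U\dot\rho_UT_U^{-1}+[\dot T_UT_U^{-1},\,H^0+\lambda_U].
\end{equation}
Since $U$ is a strip module, the mirror form of (\ref{conj}) yields
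\begin{align*}
T_U\dot\rho_UT_U^{-1}&=\sum_x1_U\otimes\omega_{[x,N]}+\sum_\beta Y_\beta\otimes\omega^\beta_{[1,N]},\\
\dot T_UT_U^{-1}&=\sum_{x\le y}1_U\otimes\omega_{[x,y]}+\sum_{y,\beta}Y_\beta\otimes\omega^\beta_{[1,y]}.
\end{align*}

Split $B$, as a vector space, into the direct sum of its composition factors. Lift these two operators to $B$ by replacing $1_U$ with $1_B$ and extending each $Y_\beta$ by zero. Call the lifts $\hat\Sigma$ and $\hat A$. The operator
$$\hat\Gamma=\dot\lambda_B-\hat\Sigma-[\hat A,H^0+\lambda_B]$$
preserves the composition series. By (\ref{d2}) it induces zero on $F_i/F_{i-1}$. Therefore $\Gamma_N=T_Z^{-1}\hat\Gamma T_Z$ satisfies
\begin{equation}\label{tri}
(1-Q_{i-1}^N)\,\Gamma_N\,Q_i^N=0 .
\end{equation}

Put $\Sigma_N=T_Z^{-1}\hat\Sigma T_Z$ and $A_N=T_Z^{-1}\dot T_Z-T_Z^{-1}\hat AT_Z$. By (\ref{conj}) and (\ref{conj2}),
\begin{equation}\label{loc}
\Sigma_N=\sum_xO_{[x,N]},\qquad A_N=\sum_{x\le y}O_{[x,y]} .
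\end{equation}
Equation (\ref{d1}) now becomes
\begin{equation}\label{key}
G=[H,A_N]+\Gamma_N+\Xi_N,\qquad
\Xi_N=\Sigma_N-\dot\rho_Z+[\rho_Z-h_{N,N+1},A_N].
\end{equation}
By (\ref{loc}) and (\ref{key}), all these operators, including $\Gamma_N$, have norm at most $CN^C$.

Take $X\in\mathcal N$, put $X'=Q_iX(1-Q_{i-1})\in\mathcal N$, and pair (\ref{key}) with $X'$. The three terms behave as follows.

The first term vanishes by (\ref{vir}). For the second, (\ref{tri}) and (\ref{rate}) give
$$|\tau(X'\Gamma_N)|=\big|\tau\big(X(1-Q_{i-1})\Gamma_NQ_i\big)\big|\le C\|X\|N^Ce^{-\kappa N}\longrightarrow0 .$$

In the third, only the terms of $A_N$ with $y=N$ contribute to the commutator. Hence $\Xi_N=\sum_xO_{[x,N+1]}$. This operator is bounded in $\|\cdot\|_2$, and it is exponentially close to an operator acting only on $Z$ and on sites beyond $N/2$. Approximating $X'$ by local operators, we get
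$$\tau(X'\Xi_N)-\tau(X')\tau(\Xi_N)\longrightarrow0 .$$
Commutators and the $Y_\beta$ are traceless, so $\tau(\Xi_N)=\tau(\dot\rho_U)-\tau(\dot\rho_Z)$ for every $N$. Also $\tau(X')=\tau(Xp_{I_i})$. As $X\in\mathcal N$ was arbitrary, we have proved
\begin{equation}\label{block}
(1-Q_{i-1})\,\mathbb E(G)\,Q_i=\big(\tau(\dot\rho_U)-\tau(\dot\rho_Z)\big)\,p_{I_i}.
\end{equation}

If $Z$ is trivial, this says that $\mathbb E(G)$ is a scalar. Otherwise $c$ is real and $\mathbb E(G)$ is Hermitian. Equation (\ref{block}) says that it is block triangular with scalar diagonal blocks. Hence it is a linear combination of the $p_I$.

\paragraph{The coefficients.}
The quantity $\tau(\rho_U)=\partial_\delta\log\det R_U/\dim(U\otimes V_m)$ is additive under tensor products. By (\ref{BI}), the coefficient of $p_I$ is therefore a constant plus
\begin{equation}\label{beta}
\beta_I=\sum_{n\in I}\varepsilon_n'(w_n),\qquad \varepsilon_n(w)=\tau(\rho_{W_n(w)}).
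\end{equation}

Let $\theta_n(a)=\tau(\sum_{J<a}P_J)$ on $V_n\otimes V_m$ for $a\le(n+m)/2$, and let $\theta_n(a)=0$ for larger $a$. From (\ref{R}) and (\ref{RW}),
\begin{equation}\label{eps}
\varepsilon_n(w)=\sum_{a=(|n-m|+1)/2}^{(n+m+1)/2}\frac{2a\,\gamma_a}{a^2-w^2},\qquad
\gamma_a=\mathbf 1_{a\le(n+m-1)/2}-\theta_{n-1}(a)-\theta_{n+1}(a).
\end{equation}

We check that $\varepsilon_n'(w_n)\ne0$. The $\gamma_a$ are nonincreasing up to $a=(n+m-1)/2$, and the last one is negative. So they change sign at most once, from positive to negative.

The sum $\sum_a\theta_n(a)$ is the mean of $(n+m)/2-J$ with weights $2J+1$. It is at most $\min(n,m)/2$, with strict inequality for $n\ge1$. Thus
$$\sum_a\gamma_a>\min(n,m)-\tfrac12\min(n-1,m)-\tfrac12\min(n+1,m)\ge0 .$$

For $|w|<\frac12$ we have $\varepsilon_n''(w)=2\sum_a\gamma_a[(a-w)^{-3}+(a+w)^{-3}]$. The bracket is positive and decreasing in $a$, so $\varepsilon_n''>0$. As $\varepsilon_n$ is even and $w_n\neq0$, the claim follows.

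In particular $\beta_{\{n\}}\neq\beta_\emptyset$. The remaining constant is fixed by taking the trace, and we obtain the second result.

\begin{theorem}
Assume (\ref{ass}). If $c$ is imaginary or $0<c<\frac12$, then $\mathbb E(G)=\tau(G)$ and $D=0$. If $c>\frac12$, then
\begin{equation}
\mathbb E(G)=\tau(G)+\sum_I(\beta_I-\bar\beta)\,p_I,\qquad
D=\sum_I\tau(p_I)\,(\beta_I-\bar\beta)^2>0 .
\end{equation}
Here $\tau(p_I)$ and $\beta_I$ are given by (\ref{wt}), (\ref{beta}) and (\ref{eps}), and $\bar\beta=\sum_I\tau(p_I)\beta_I$. Thus the projections $p_I$ saturate the Mazur bound for $G$.
\end{theorem}

\section{Discussion}

For the spin-1 chain with spin-1 impurities of \cite{HSYZ}, Theorem 1 gives the following sectors at each end.
$$\begin{array}{l|l|l}
\text{coupling}&\mathcal J&\text{traces of the projections}\\ \hline
c^2<1/4&\emptyset&1\\
1/2<c<1&\{2\}&(1,8)/9\\
1<c<3/2&\{1,2,3\}&(1,3,8,15,45)/72\\
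3/2<c<2&\{1,2,3,4\}&(1,3,8,15,24,45,72,192)/360
\end{array}$$
There are eight sectors for all larger $c$ in (\ref{ass}). In the second row, Theorem 2 gives $D=\frac8{81}\,\varepsilon_2'(c-\frac12)^2$, where
$$\varepsilon_2(w)=\frac1{1/4-w^2}+\frac{3/2}{9/4-w^2}-\frac{5/2}{25/4-w^2}.$$

For $s=S=1/2$ we have $G-\tau(G)=c\,\vec\sigma_0\cdot\vec\sigma_1/(1-c^2)^2$ and
$$\varepsilon_n(w)=\frac{n+1}2\left[\frac1{n^2/4-w^2}-\frac1{(n+2)^2/4-w^2}\right].$$
The Drude weight of the normalized bond $\vec\sigma_0\cdot\vec\sigma_1/\sqrt3$ vanishes for $0<J<4/3$, $J\ne1$. For $J>4/3$ there are two projections, of traces $1/4$ and $3/4$ as in \cite{P,ZKTA}. The Drude weight is then exactly
\begin{equation}
\left[\frac{(2c-1)(1+c-c^2)}{c^3(2-c)^2}\right]^2,\qquad c=\sqrt{1-1/J}.
\end{equation}
It tends to zero at $J=4/3$. At large $J$ it behaves as $1-1/(2J^2)$, in agreement with second-order perturbation theory.

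For $J<0$ with $2c\notin\mathbb Z$ there are three projections. With $n=\lfloor2c\rfloor-1$, their traces are in the ratio $1:n(n+2):(n+1)(n+3)$. So a ferromagnetic bond has two independent edge modes and a positive Drude weight, even when it is very weak.

The numbers of sectors for $S=1/2$ agree with the towers of \cite{ZKA,ZKGA}. This suggests that the sets $I$ label configurations of boundary strings. We have not proved that identification, and the results above do not depend on it.

Three further questions remain open. We have excluded the values $2c\in\mathbb Z$, which contain the transition points and the poles of the Hamiltonian. We have worked only at infinite temperature. Finally, Theorem 2 shows that no other conserved operator contributes to the time average of $G$, but not that the $p_I$ span all of $\mathcal N$. That statement would determine the long-time average of every local observable near the impurity.

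\begin{thebibliography}{99}
\bibitem{AJ} N. Andrei and H. Johannesson, Phys. Lett. A {\bf 100} (1984) 108.
\bibitem{Sk} E. K. Sklyanin, J. Phys. A {\bf 21} (1988) 2375.
\bibitem{W} Y. Wang, Phys. Rev. B {\bf 56} (1997) 14045.
\bibitem{FZ} H. Frahm and A. A. Zvyagin, J. Phys.: Condens. Matter {\bf 9} (1997) 9939.
\bibitem{DWE} J. Dai, Y. Wang and U. Eckern, Phys. Rev. B {\bf 60} (1999) 6594.
\bibitem{HSYZ} B. Hou, K. Shi, R. Yue and S. Zhao, {\it Bethe ansatz for the spin-1 XXX chain with two impurities}, arXiv preprint (October 1999).
\bibitem{K} P. Kattel, P. R. Pasnoori, J. H. Pixley, P. Azaria and N. Andrei, Phys. Rev. B {\bf 109} (2024) 174416.
\bibitem{ZKA} A. Zhakenov, P. Kattel and N. Andrei, arXiv:2508.19334.
\bibitem{ZKGA} A. Zhakenov, P. Kattel, A. Gleis and N. Andrei, arXiv:2608.12453.
\bibitem{P} T. Prosen, {\it Quasi-local edge mode in XXX spin chain/circuit with interaction boundary defect}, arXiv:2603.17835.
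\bibitem{ZKTA} A. Zhakenov, P. Kattel, Y. Tang and N. Andrei, {\it Conserved boundary charges for integrable boundary defects}, arXiv:2612.49188.
\bibitem{IMP} E. Ilievski, M. Medenjak and T. Prosen, Phys. Rev. Lett. {\bf 115} (2015) 120601.
\bibitem{HL} D. Hernandez and B. Leclerc, Duke Math. J. {\bf 154} (2010) 265.
\bibitem{MS} G. Musiker and R. Schiffler, J. Algebraic Combin. {\bf 32} (2010) 187.
\bibitem{Po} B. Pozsgay, Phys. Rev. Lett. {\bf 125} (2020) 070602.
\bibitem{KRS} P. P. Kulish, N. Yu. Reshetikhin and E. K. Sklyanin, Lett. Math. Phys. {\bf 5} (1981) 393.
\bibitem{CP} V. Chari and A. Pressley, {\it Yangians and R-matrices}, Enseign. Math. {\bf 36} (1990) 267.
\bibitem{Mo} A. Molev, {\it Yangians and Classical Lie Algebras}, Amer. Math. Soc. (2007), Chapters 1 and 3.
\end{thebibliography}

\end{document}
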